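\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\iv}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{The structure of multipole capacities, and graphs with circular flow number 5 or more that have no Petersen piece}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Snarks with circular flow number $5$ are usually analysed by cutting them into pieces and listing the flow values that each piece can pass between its terminals. This list, the capacity of the piece, has been classified for two terminals. We classify it for any number of terminals. For every rational $r=p/q\in(4,5]$, a set is an open $r$-capacity if and only if it is symmetric and is a finite union of boundary sets, reduced modulo $r$, of ordinary flow networks with bounds in $\frac1q\Z$. The same holds for closed capacities when $r<5$. The classification extends to no $r>5$ if and only if Tutte's $5$-flow Conjecture is true. We also give infinitely many $3$-connected cubic graphs with circular flow number at least $5$ in which the usual Petersen building block does not occur, even after contracting edges. These results answer questions of Esperet, Mazzuoccolo and Tarsi.
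\end{abstract}

\section{Introduction}

The \emph{circular flow number} $\phi_c(G)$ of a graph $G$ is the least real $r$ for which some orientation of $G$ carries a flow with all values in $[1,r-1]$ \cite{gtz}. Tutte's $5$-flow Conjecture \cite{tutte} says that $\phi_c(G)\le5$ for every bridgeless graph. Seymour \cite{seymour} proved $\phi_c(G)\le6$, and the inequality is now known to be strict \cite{jafari}.

The bound $5$ would be sharp, as the Petersen graph shows. Let $F_{\ge5}$ be the class of graphs with $\phi_c\ge5$. A \emph{snark} is a cyclically $4$-edge-connected cubic graph of girth at least $5$ that is not $3$-edge-colorable. M\'a\v cajov\'a and Raspaud \cite{mr} found infinitely many snarks in $F_{\ge5}$. Esperet, Mazzuoccolo and Tarsi \cite{emt} then studied the class through the \emph{capacity} of a graph with two terminals, that is, the set of values modulo $5$ that it can transmit when its edges are confined to $(1,4)$. They realized $16$ of the $21$ conceivable sets, and Goedgebeur, Mattiolo and Mazzuoccolo \cite{gmm} realized the other five.

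Two terminals describe only those pieces that are attached at two vertices. It was therefore proposed in \cite[Sections 7.2 and 7.3]{emt} to determine the capacities of pieces with three or more terminals, open and closed, for $r\in(4,5]$. A computer-assisted study was suggested for three terminals. Our main result, Theorem~\ref{main}, determines the open capacities for all rational $r\in(4,5]$ and the closed ones for all rational $r\in(4,5)$, for any number of terminals.

The answer is that the evident necessary conditions are sufficient. Fix the multiple of $r$ that a modular flow loses at each vertex. What remains is an ordinary network flow problem, whose boundary values form a convex set that we call a cell. Every capacity is a symmetric union of cells, and we show that \emph{every} such union occurs, however unrelated its cells are. Integer flows behave quite differently. Their boundary sets obey further laws, such as Kempe chain conditions for $4$-flows and linear relations for $5$-flows \cite{kochol}, and reducibility proofs depend on those laws.

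Section~\ref{sec:cells} gives the definitions and states the theorem. Sections~\ref{sec:edges} and~\ref{sec:junctions} build a gadget that enforces conservation over the reals and synchronizes the signs of chosen edges. In Section~\ref{sec:construction} these signs select one of several networks, all laid out on a common skeleton. Section~\ref{sec:consequences} makes the answer explicit for three terminals and relates the range of $r$ to Tutte's conjecture.

Section~\ref{sec:petersen} deals with another problem of \cite[Section 7.1]{emt}: must every member of $F_{\ge5}$ contain the Petersen graph minus an edge, possibly with its two terminals split? We show that it need not, even if contractions are allowed first.

Several ingredients come from earlier work. Serial and parallel joins, and the capacity of the Petersen graph minus an edge, are from Pan and Zhu \cite{pz} and from \cite{emt}. Storing a truth value in the sign of an edge of capacity $(1,2)\cup(3,4)$ is the idea behind the NP-completeness proof in \cite{emt}. The closest result in spirit is the theorem of DeVos and Seymour \cite{ds} that every set of boundary $3$-colorings closed under permuting the colors is realized by a plane graph. For flows there is an extra difficulty: an edge added to carry information also carries flow, and so changes the set to be realized. The construction of Section~\ref{sec:construction} is designed to cancel this effect exactly.

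We do not settle Tutte's conjecture, nor the question of \cite{emt} whether the Petersen graph is the only cyclically $5$-edge-connected snark in $F_{\ge5}$. The examples of Section~\ref{sec:petersen} are not snarks. Section~\ref{sec:conclusion} lists what remains.

\section{Multipoles, capacities and cells}\label{sec:cells}

\subsection{Capacities}

Graphs are finite, may have parallel edges, and carry a reference orientation. For a function $f$ on the edges, $\partial f(v)$ is the outflow minus the inflow at $v$.

Fix a rational $r=p/q>2$ in lowest terms. We multiply all flow values by $q$ and work in $\T=\R/p\Z$. Two \textbf{modes} are treated together. In the open mode $\iv{a,b}$ means $(a,b)$ and $\prec$ means $<$. In the closed mode they mean $[a,b]$ and $\le$. We write $\pm I$ for $I\cup(-I)$, and real intervals are also read modulo $p$. The allowed edge values are
\[B=\iv{q,p-q}\subseteq\T .\]
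A graph has a $B$-valued flow if and only if $\phi_c<r$ in the open mode, and if and only if $\phi_c\le r$ in the closed mode (see \cite[Section 3.1]{emt}).

\begin{definition}
For $t\ge2$, a \textbf{$t$-pole} is a connected graph $N$ with distinct terminals $v_1,\dots,v_t$. Its \textbf{capacity} is the set of vectors
\[(\partial f(v_1),\dots,\partial f(v_t))\in\T^t,\]
where $f:E(N)\to B$ satisfies $\partial f=0$ in $\T$ at all other vertices.
\end{definition}

For $t=2$ we identify $(x,-x)$ with $x$. A $2$-pole of capacity $X$ is called an \textbf{$X$-edge}. It can be used in a larger graph as an edge whose value is restricted to $X$. Joining an $X$-edge and an $X'$-edge in parallel gives an $(X+X')$-edge, and joining them in series gives an $(X\cap X')$-edge.

\subsection{Cells}

\begin{definition}
A \textbf{network} is a weakly connected digraph $D$ with distinct terminals $w_1,\dots,w_t$ and integers $\ell_a\le u_a$ on each arc $a$. A real function $g$ on the arcs is \textbf{feasible} if $\ell_a\prec g(a)\prec u_a$ for all $a$, and $\partial g=0$ in $\R$ at all non-terminals. Put
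\[P(D)=\{(\partial g(w_1),\dots,\partial g(w_t)) : g\text{ feasible}\}\subseteq\R^t .\]
The image of $P(D)$ in $\T^t$ is a \textbf{cell}. A cell may be empty.
\end{definition}

\begin{lemma}\label{necessary}
Every capacity $X$ is symmetric, that is $X=-X$, and is a finite union of cells.
\end{lemma}

\begin{proof}
Symmetry follows from $B=-B$. Represent the values of $f$ by reals in $\iv{q,p-q}$. At the non-terminals we then have $\partial f=p\beta$, for one of finitely many integer vectors $\beta$.

For each such $\beta$, choose an integer function $k$ on the edges with $\partial k=\beta$ at the non-terminals, by routing each $\beta(v)$ along a path to $v_1$. Let $D_\beta$ be $N$ with the bounds $q-pk(e)$ and $p-q-pk(e)$ on each edge $e$. Then $f-pk$ is feasible for $D_\beta$ and is congruent to $f$. Conversely, a feasible function of $D_\beta$ is $B$-valued modulo $p$. So $X$ is the union of the cells of the $D_\beta$.
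\end{proof}

\begin{definition}
The number $r$ is \textbf{universal}, in a given mode, if for every $t\ge2$ every symmetric finite union of cells in $\T^t$ is the capacity of a $t$-pole.
\end{definition}

\begin{theorem}\label{main}
Every rational $r\in(4,5]$ is universal in the open mode, and every rational $r\in(4,5)$ is universal in the closed mode. In these cases the capacities of $t$-poles are exactly the symmetric finite unions of cells.
\end{theorem}

\section{Three basic generalized edges}\label{sec:edges}

Until the end of Section~\ref{sec:construction} we assume that $r>4$, and that either $q\ge2$ (so $p\ge9$), or $r=5$ and the mode is open.

\begin{definition}
A \textbf{seed} is a $\iv{-c_0,c_0}$-edge, where $c_0$ is an integer coprime to $q$ and $1\le c_0\le\min\{q,\,p-4q\}$.
\end{definition}

Let ${\cal P}^*_{10}$ be the Petersen graph minus an edge, with the ends of that edge as terminals. Before scaling, its open capacity is $(4-r,r-4)$ for rational $r\in(4,5]$, and its closed capacity is $[4-r,r-4]$ for rational $r\in(4,5)$; see \cite[Sections 4.1 and 6.1]{emt} and \cite{pz}. Hence it is a seed with $c_0=p-4q$. Theorem~\ref{main} therefore follows from Lemma~\ref{necessary} and the next statement.

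\begin{proposition}\label{seed}
If there is a seed, then $r$ is universal.
\end{proposition}

Assume from now on that a seed exists. Put
\[A=\iv{-1,1},\qquad W=\pm\iv{1,2},\qquad
Y=\begin{cases}\pm\iv{2,3}&\text{if }q\ge2,\\ \pm(3,4)&\text{if }r=5.\end{cases}\]

\begin{lemma}\label{basic}
There are $A$-edges, $W$-edges and $Y$-edges.
\end{lemma}

\begin{proof}
Let $c\le c_0$ be the least positive integer for which a $\iv{-c,c}$-edge exists. We claim that there is no $\iv{-u,u}$-edge with $u$ an integer and $q<u<q+c$.

Suppose there is one. As $u<2q<p/2$, joining it in series with a simple edge gives the capacity $Z=\pm\iv{q,u}$. With $s=u-q<c$ we have
\[Z+Z=\iv{-s,s}\cup\pm\iv{2q,2u}.\]
Now $2q>c$ and $p-2u\ge 2q+c_0-2s>c$. Hence $(Z+Z)\cap\iv{-c,c}=\iv{-s,s}$, contrary to the choice of $c$. This proves the claim.

Parallel joins give $\iv{-u,u}$-edges for all $u=kc$ with $k\ge1$, and all $u=c_0+kc$ with $k\ge0$. The first family and the claim force $c\mid q$. Since $c_0\le q$, the second family then forces $c\mid c_0$. So $c=1$, and $A$-edges exist.

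Adding $A$-edges in parallel gives the capacities $\iv{-j,j}$ for $j\ge1$ and $\iv{j,p-j}$ for $1\le j\le q$. We obtain $W=\iv{1,p-1}\cap\iv{-2,2}$. If $q\ge2$ then $Y=\iv{2,p-2}\cap\iv{-3,3}$. If $r=5$ then $Y=W$ modulo $5$.
\end{proof}

Reduction modulo $p$ is injective on each of the real sets $A$, $W$ and $Y$. So an edge of one of these types has a well-defined \textbf{real value}, and a $W$-edge or $Y$-edge has a well-defined \textbf{sign}. Call a vertex \textbf{exact} if conservation modulo $p$ at that vertex implies conservation of the real values.

\begin{lemma}\label{exact}
\begin{enumerate}
\item[(a)] A vertex incident with just $i$ $A$-edges and $j$ $W$-edges is exact whenever $i+2j\le5$.
\item[(b)] If $y_1,y_2\in W$, $y_0\in Y$ and $y_1+y_2\equiv y_0\pmod p$, then $y_1+y_2=y_0$ and the three numbers have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The real boundary has absolute value less than $5\le p$ in the open mode, and at most $5<p$ in the closed mode.

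(b) By symmetry let $y_0>0$. We have $y_1+y_2\in\iv{-4,-2}\cup\iv{-1,1}\cup\iv{2,4}$, according to the signs of $y_1$ and $y_2$. If $q\ge2$, then $|y_1+y_2-y_0|\le7<p$. If $r=5$, the only alternative to equality is $y_1+y_2=y_0-5\in(-2,-1)$, which is impossible. So $y_1+y_2=y_0\ge2$, and both $y_1$ and $y_2$ are positive.
\end{proof}

\section{Junctions}\label{sec:junctions}

Fix an integer $m\ge1$. Some $W$-edges will receive \textbf{labels} $(j,\varepsilon)$, with $0\le j\le m$ and $\varepsilon\in\{+,-\}$. A \textbf{state} is a vector $\sigma=(\sigma_0,\dots,\sigma_m)\in\{+1,-1\}^{m+1}$. An assignment of values \textbf{obeys} $\sigma$ if every edge labelled $(j,\varepsilon)$ has sign $\varepsilon\sigma_j$.

\begin{lemma}\label{junction}
Let $z$ be a vertex of degree at least two, incident only with $A$-edges and labelled $W$-edges. Then $z$ can be replaced by a connected graph $J$, made of $A$-, $W$- and $Y$-edges, with the following property. Values on the edges at $z$ extend to $J$, with conservation modulo $p$ at every vertex of $J$, if and only if they
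\begin{enumerate}
\item[(i)] satisfy conservation at $z$ as real numbers, and
\item[(ii)] obey some state.
\end{enumerate}
\end{lemma}

We call $J$ a \textbf{junction}.

\begin{proof}
Reversing an edge, and changing its $\varepsilon$ if it has one, makes no difference. So assume that all the edges enter $z$.

\medskip\noindent\textbf{The reservoir.} For $k\ge2$, take vertices $s_{ij}$ with $1\le i,j\le k$ and $i\ne j$. For each $i$, join the vertices $s_{ij}$ into a path of $A$-edges. Join $s_{ij}$ to $s_{ji}$ by an $A$-edge. Attach an incoming $A$-edge, the $i$-th \emph{port}, at one end of the $i$-th path. Every vertex meets at most three $A$-edges, and so is exact.

Any port values $y_1,\dots,y_k\in A$ with real sum zero extend to the reservoir. Indeed, suppose they are not all zero, and let $M$ be the sum of the positive ones. Whenever $y_i>0>y_j$, send $y_i|y_j|/M$ from port $i$ to port $j$ across the edge $s_{ij}s_{ji}$. No edge on or leaving the $i$-th path carries more than $|y_i|$.

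\medskip\noindent\textbf{The wires.} Each $A$-edge at $z$ becomes a port of the reservoir. Each $W$-edge at $z$ ends in a new vertex, its \emph{buffer}. Two edges leave the buffer: a port, and a $W$-edge that starts a \emph{wire}. The wire ends in a new vertex from which two more ports leave. Both new vertices are exact by Lemma~\ref{exact}(a). The two $W$-edges at a buffer differ by at most $1$, so they have the same sign.

\medskip\noindent\textbf{The couplers.} For each $j$, order the wires that come from edges labelled $(j,+)$ or $(j,-)$, and couple every two consecutive ones as follows. Add vertices $\alpha,\beta$ and a $Y$-edge from $\alpha$ to $\beta$. Replace an edge of the first wire by two $W$-edges, so that the wire enters $\alpha$ and continues from $\beta$. If the two labels are equal, do the same with the second wire. Otherwise let the second wire enter $\beta$ and continue from $\alpha$.

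By Lemma~\ref{exact}(b), $\alpha$ and $\beta$ are exact and each wire keeps its sign through the coupler. Moreover, the two wires have equal signs in the first case and opposite signs in the second.

\medskip
This completes $J$. All its vertices are exact, so an extension implies (i). The buffers and couplers imply (ii).

Conversely, suppose that (i) and (ii) hold. Let $\tau=5/4$ if $q\ge2$, and $\tau=7/4$ if $r=5$. Then $\tau\in W$ and $2\tau\in Y$. If a $W$-edge at $z$ has value $y$ and sign $\eta$, put $\eta\tau$ on its whole wire, $y-\eta\tau$ on the port of its buffer, and $\eta\tau/2$ on each of its two final ports. These port values lie in $A$. By (ii), every coupler is satisfied with $2\tau$ or $-2\tau$ on its $Y$-edge. By (i), the port values sum to zero, so they extend to the reservoir.
\end{proof}

\section{Explicit construction of a multipole with a given capacity}\label{sec:construction}

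We now prove Proposition~\ref{seed}. Let $X=-X$ be the union of the cells of networks $D_1,\dots,D_m$, where $m\ge1$. Denote the $i$-th terminal of $D_j$ by $w_i^j$.

\subsection{A common skeleton}

We first make all bounds one-sided. Replace each arc $a$, from $y$ to $y'$, by a new vertex $w$ and two arcs $yw$ and $y'w$. Give them the upper bounds $u_a$ and $-\ell_a$, and no lower bounds. Conservation at $w$ makes the two values opposite. Hence $P(D_j)$ is unchanged, and the feasible functions still form a bounded set. We keep the names $D_j$ and $u_a$ for the new networks and their bounds.

Let $V=V(D_1)\times\dots\times V(D_m)$, and put $z^i=(w_i^1,\dots,w_i^m)$. Take an arc $a=yy'$ of $D_j$ and a point $z\in V$ with $z_j=y$. Draw a \textbf{channel} from $z$ to the point obtained by changing its $j$-th coordinate to $y'$. This channel has \textbf{direction} $j$ and lies \textbf{above} $a$. The channels form a connected graph on $V$. Give each channel $\gamma$ an integer $u(\gamma)$, in such a way that the integers of the channels above any arc $a$ sum to $u_a$.

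\begin{lemma}\label{product}
Let $1\le j\le m$ and $x\in\R^t$. Then $x\in P(D_j)$ if and only if there is a real function $h$ on the channels such that
\begin{enumerate}
\item[(a)] $\partial h(z^i)=x_i$ for all $i$, and $\partial h=0$ elsewhere;
\item[(b)] $h(\gamma)\prec u(\gamma)$ for every channel $\gamma$ of direction $j$.
\end{enumerate}
There is an integer $K$, independent of $j$ and $x$, such that for $x\in P(D_j)$ all $|x_i|<K$ and $h$ can be chosen with $|h|<K$.
\end{lemma}

\begin{proof}
For $y\in V(D_j)$, call $\{z\in V:z_j=y\}$ a fibre. Each channel of a direction other than $j$ lies inside a fibre, and these channels connect each fibre.

Given $h$, let $g(a)$ be the sum of $h$ over the channels above the arc $a$ of $D_j$. Then $g(a)\prec u_a$. Summing (a) over each fibre shows that $g$ is feasible with boundary $x$.

Conversely, let $g$ be feasible with boundary $x$. If there are $n_a$ channels above $a$, give each of them the value
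\[h(\gamma)=u(\gamma)-\frac{u_a-g(a)}{n_a}.\]
These values satisfy (b) and sum to $g(a)$. The demands that remain to be met in (a) sum to zero on each fibre. Route them along a fixed spanning tree of that fibre, and put $0$ on the unused channels. Both $h$ and $x$ are affine functions of $g$, and $g$ ranges over a bounded set. This gives $K$.
\end{proof}

\subsection{Bundles}

Fix an integer $n\ge K+m+1+\max_\gamma|u(\gamma)|$. Replace each channel $\gamma$, of direction $j$ and with $u=u(\gamma)$, by a \textbf{bundle} of parallel edges, all oriented like $\gamma$:
\begin{itemize}
\item $n$ $W$-edges labelled $(j,-)$ and $n$ $W$-edges labelled $(0,-)$;
\item for each $k=0,\dots,m$, a pair of $W$-edges labelled $(k,+)$ and $(k,-)$;
\item $2n+u-m-1$ $A$-edges.
\end{itemize}
The pairs carry the state from one end of the bundle to the other. In any state, the total of a pair ranges over $\iv{-1,1}$. So the last two items together contribute $\iv{-2n-u,\,2n+u}$. In a state with $\sigma_0=+1$, the first item contributes $\iv{-4n,-2n}$ if $\sigma_j=+1$, and $\iv{-n,n}$ if $\sigma_j=-1$. Hence the possible real totals of the bundle are exactly
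\begin{equation}\label{range}
\iv{-6n-u,\;u}\ \text{ if }\sigma_j=+1,\qquad
\iv{-3n-u,\;3n+u}\ \text{ if }\sigma_j=-1 .
\end{equation}
The first interval imposes exactly the upper bound $u$, in spite of the edges that carry the state. The second contains $[-K,K]$.

We must also force some $\sigma_j$ with $j\ge1$ to equal $\sigma_0$. Add a point $z^*$ and a \textbf{test bundle} from $z^1$ to $z^*$. It consists of $m$ $A$-edges and of $m+1$ $W$-edges, labelled $(0,-),(1,+),\dots,(m,+)$. If $\sigma_0=+1$ and exactly $k$ of $\sigma_1,\dots,\sigma_m$ equal $+1$, its total ranges over
\begin{equation}\label{test}
\iv{3k-3m-2,\;3k-1}.
\end{equation}
This interval misses $0$ for $k=0$ and contains $0$ for $k=1$.

Finally, add terminals $v_1,\dots,v_t$, with $K$ $A$-edges directed from $v_i$ to $z^i$. Replace every point of $V\cup\{z^*\}$ by a junction, and call the resulting $t$-pole $N$.

\subsection{The capacity of $N$}

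\begin{proof}[Proof of Proposition \ref{seed}]
We show that the capacity of $N$ is $X$.

Let $x$ be in the capacity, as witnessed by $f$. By Lemma~\ref{junction}, the edges at each junction obey a state. Every bundle contains a label with first entry $k$ for each $k=0,\dots,m$, so the states at its two ends agree. By connectivity, $f$ obeys a single state $\sigma$. Since $X=-X$, we may replace $f$ by $-f$ and assume $\sigma_0=+1$.

Real conservation at $z^*$ says that the test bundle has total $0$. By (\ref{test}), $\sigma_j=+1$ for some $j\ge1$. Let $h(\gamma)$ be the real total of the bundle of $\gamma$, and let $\tilde x_i$ be the real total of the edges leaving $v_i$. Real conservation at the junctions gives condition (a) of Lemma~\ref{product} for $\tilde x$, and (\ref{range}) gives condition (b). So $\tilde x\in P(D_j)$. As $\tilde x\equiv x\pmod p$, we have $x\in X$.

Conversely, let $x\in X$ be the image of $\tilde x\in P(D_j)$, and take $h$ from Lemma~\ref{product} with $|h|<K$. Let $\sigma_0=\sigma_j=+1$, and let all other entries of $\sigma$ be $-1$. For a channel of direction $j$ we have $-6n-u<-K<h(\gamma)\prec u$. For any other channel, $|h(\gamma)|<K<3n+u$. By (\ref{range}), each $h(\gamma)$ can be distributed over its bundle so as to obey $\sigma$. By (\ref{test}), the test bundle can be given total $0$ while obeying $\sigma$. Put $\tilde x_i/K$ on each edge leaving $v_i$.

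Conditions (i) and (ii) of Lemma~\ref{junction} now hold at every point, so the values extend to all junctions. Hence $x$ is in the capacity of $N$.
\end{proof}

\section{Some consequences}\label{sec:consequences}

\subsection{Two and three terminals}

For $t=2$ the nonempty cells are the images of intervals with integer endpoints. With $r=5$ in the open mode, Theorem~\ref{main} is then the theorem of \cite{gmm}.

For $t=3$, the lines $x_i\in\Z$ triangulate the torus $\{x\in\T^3:x_1+x_2+x_3=0\}$. Its \textbf{faces} are the vertices, the open edges and the open triangles. For $r=5$ there are $25$, $75$ and $50$ of these.

\begin{corollary}\label{three}
Let $r$ and the mode be as in Theorem~\ref{main}. The capacities of $3$-poles are exactly the symmetric unions of faces that are open (in the open mode) or closed (in the closed mode).
\end{corollary}

\begin{proof}
A star with three arcs shows that every set
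\begin{equation}\label{polygon}
\{x\in\R^3:\ x_1+x_2+x_3=0,\ \ \ell_i\prec x_i\prec u_i\ (i=1,2,3)\},
\end{equation}
with integers $\ell_i\le u_i$, has the form $P(D)$. The closure of a face is the image of such a set in the closed mode. The union of all faces whose closure contains a given face is the image of such a set in the open mode. So every closed, respectively open, union of faces is a finite union of cells.

Conversely, consider a nonempty $P(D)$ in the closed mode. By Hoffman's circulation theorem \cite{hoffman}, it is defined by $\sum x_i=0$ and by integer upper bounds on sums $\sum_{i\in U}x_i$. For $t=3$, every nonempty proper $U$ is a singleton or the complement of one. So $P(D)$ has the form (\ref{polygon}).

In the open mode, a nonempty $P(D)$ is the relative interior of its closed version. It is two-dimensional, since a feasible function can be perturbed along any path between terminals. So it again has the form (\ref{polygon}). Every cell is thus a closed, respectively open, union of faces, and Theorem~\ref{main} applies.
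\end{proof}

For more terminals we record how large the family is.

\begin{corollary}
Let $r$ and the mode be as in Theorem~\ref{main}. There are at least $2^{p^{t-1}/2}$ different capacities of $t$-poles. In the closed mode, every symmetric subset of $\{x\in(\Z/p\Z)^t:\sum x_i=0\}$ is a capacity.
\end{corollary}

\begin{proof}
Use stars with $t$ arcs. In the closed mode they show that each integer point with sum zero is a cell. In the open mode they give $p^{t-1}$ disjoint cells, by confining each of $x_1,\dots,x_{t-1}$ to an open unit interval with integer endpoints. In both modes negation permutes these $p^{t-1}$ cells in at least $p^{t-1}/2$ orbits, and each union of orbits is a capacity.
\end{proof}

\subsection{The upper end of the range}

The number $5$ is not universal in the closed mode. By the integrality of network flows, an integer point of a closed $5$-capacity is attained by a function with values in $\{1,2,3,4\}$. Doubling this function modulo $5$ gives another one. So $\{1,-1\}$ is not a capacity, although it is a symmetric union of cells. In the open mode we have the following.

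\begin{theorem}\label{tutte}
Tutte's $5$-flow Conjecture holds if and only if no rational $r>5$ is universal in the open mode.
\end{theorem}

\begin{proof}
If $r>5$ is universal, there is a $(-1,1)$-edge. It has a $B$-valued flow, so it is bridgeless. Adding a simple edge between its terminals gives a bridgeless graph with no $B$-valued flow. This graph has $\phi_c\ge r>5$.

Conversely, let $G$ be a connected counterexample with the fewest edges. It is $3$-edge-connected, since an edge of a $2$-edge-cut could be contracted. Let $N=G-uv$ for an edge $uv$, with terminals $u$ and $v$. Then $N$ is connected and bridgeless, so it has a nowhere-zero $5$-flow.

Rescale the circle to length $1$. Let $0<\alpha\le1/5$, and let $\beta$ be an integer vector on the non-terminals. Define $I_\beta(\alpha)$ as the set of values $\partial f(u)$ over all real $f:E(N)\to[\alpha,1-\alpha]$ with $\partial f=\beta$ at the non-terminals. These sets are compact intervals, and only finitely many $\beta$ ever give a nonempty one. They shrink to $I_\beta(1/5)$ as $\alpha$ increases to $1/5$.

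A nonempty $I_\beta(1/5)$ has its endpoints in $\frac15\Z$. It misses $[\frac15,\frac45]+\Z$, because $\phi_c(G)>5$. So it is a single integer. Hence there is $\alpha_0<1/5$ such that, for all $\alpha\in[\alpha_0,1/5]$, the union of the $I_\beta(\alpha)$ modulo $1$ is a symmetric interval about $0$ of radius less than $1/10$.

Choose a prime $q$ so large that $r=5+1/q$ satisfies $1/r>\alpha_0$. The open capacity of $N$ is the union of these intervals over $1/r<\alpha\le1/5$. Scale the circle back to length $p=5q+1$. By Lemma~\ref{necessary} the capacity is $(-c_0,c_0)$ for an integer $c_0$, and $1\le c_0\le p/10<q$. So $N$ is a seed, and $r$ is universal by Proposition~\ref{seed}.
\end{proof}

\section{Members of $F_{\ge5}$ with no Petersen piece}\label{sec:petersen}

Let $Q$ be the Petersen graph with two adjacent vertices deleted. It has girth $5$. Four of its vertices, the \emph{inner} ones, have degree $3$. The other four have degree $2$ and are pairwise nonadjacent. Every copy of ${\cal P}^*_{10}$, with or without split terminals, contains $Q$.

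\begin{definition}
A \textbf{Petersen piece} of a graph is a set of eight vertices of degree $3$ that induces $Q$.
\end{definition}

The problem of \cite{emt} asks for a member of $F_{\ge5}$ with no induced ${\cal P}^*_{10}$, split or not. A piece can be hidden trivially by expanding some of its vertices, so we prove the stronger statement that no contraction reveals one.

Let $H^\triangle$ be obtained from a cubic graph $H$ by expanding every vertex into a triangle. Part (a) below is elementary and may be known to specialists. A related computation for $K_4$ minus an edge appears in \cite{gmm}.

\begin{theorem}\label{triangles}
Let $H$ be a cubic graph.
\begin{enumerate}
\item[(a)] $\phi_c(H^\triangle)<5$ if and only if $H$ is $3$-edge-colorable.
\item[(b)] If $H$ is a cyclically $5$-edge-connected snark other than the Petersen graph, then $H^\triangle$ is a $3$-connected member of $F_{\ge5}$, and neither it nor any of its contractions has a Petersen piece.
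\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $H$ is $3$-edge-colorable then so is $H^\triangle$, and $\phi_c(H^\triangle)\le4$.

Conversely, take a flow modulo $5$ on $H^\triangle$ with values in $(1,4)$. Orient a triangle cyclically, and let $a\le b\le c$ in $(1,4)$ be its three values. Up to a common sign, the values leaving the triangle are $b-a$, $c-b$ and $a-c$. They lie in $(1,4)$ modulo $5$, while $c-a<3$. Hence
\[b-a\in(1,2),\qquad c-b\in(1,2),\qquad c-a\in(2,3).\]
So each vertex of $H$ meets exactly one edge with value in $(2,3)$, and the other edges form a $2$-factor. Orient each edge of this $2$-factor so that its value lies in $(1,2)$. Every vertex is then a source or a sink of the $2$-factor. All its cycles are therefore even, and $H$ is $3$-edge-colorable.

(b) The graph $H^\triangle$ is $3$-connected because $H$ is, and it lies in $F_{\ge5}$ by (a). Consider a $3$-edge-cut of $H^\triangle$ with at least two vertices on each side. By $3$-connectivity it is a matching, so it contains no edge of a triangle. It is thus a cut of $H$, and one of its sides is a single triangle.

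Suppose that a contraction of $H^\triangle$, possibly the trivial one, has a Petersen piece. Each vertex of the piece comes from one side of a $3$-edge-cut whose other side has at least seven vertices. So it comes from a single vertex or from a whole triangle.

Suppose that an inner vertex comes from a single vertex. The other two vertices of its triangle then belong to the piece and also remain single. This gives a triangle in $Q$, which is impossible. Suppose next that a non-inner vertex comes from a single vertex. At least one other vertex of its triangle belongs to the piece and remains single. That vertex is inner, which we have just excluded.

So all eight vertices come from whole triangles, and $H$ itself has a Petersen piece. Only four edges leave this piece. By cyclic $5$-edge-connectivity the rest of $H$ is a forest, and hence a single edge. Thus $H$ has ten vertices and girth at least $5$, so it is the Petersen graph, a contradiction.
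\end{proof}

The flower snarks of Isaacs \cite{isaacs} on $20,28,36,\dots$ vertices satisfy the hypothesis of (b), so there are infinitely many examples.

\section{Concluding remarks and open problems}\label{sec:conclusion}

\subsection{Connectivity}

The multipoles of Section~\ref{sec:construction} have small cyclic cuts and vertices of large degree. Theorem~\ref{main} therefore shows where a reducibility argument for circular flows has to get its information. Beyond Lemma~\ref{necessary}, any restriction on the boundary values of an unknown part of a graph must come from hypotheses on that part, such as its degrees or its connectivity.

\begin{problem}
Which open $5$-capacities belong to pieces of cyclically $5$-edge-connected cubic graphs?
\end{problem}

Theorem~\ref{triangles} relies on cyclic $3$-edge-cuts, and leaves the snark version of its question open.

\begin{problem}
Does every snark in $F_{\ge5}$ have a Petersen piece?
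\end{problem}

A positive answer would make the Petersen graph the only cyclically $5$-edge-connected snark in $F_{\ge5}$. It would then imply Tutte's conjecture, since a smallest counterexample is a cyclically $6$-edge-connected snark \cite{kochol}.

\subsection{Four or more terminals}

Corollary~\ref{three} describes capacities without reference to networks, because with three terminals every subset sum is, up to sign, a single coordinate. With more terminals, the inequalities defining a cell are governed by the minimum-cut function of a network.

\begin{problem}
For $t\ge4$, describe the finite unions of cells without reference to the networks that define them.
\end{problem}

\end{document}
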